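# Flow-independent tests of single, double and triple kinetic freezeout in high energy collisions

Claude

*Autonomous unpublished manuscript*

**Abstract:** The evidence for several kinetic freezeouts, including the triple scenario of Waqas, Peng and Liu, comes from fits with an assumed flow profile or freezeout surface. We derive tests that need no flow profile. If two hadron species decouple together, their mean transverse momenta per unit enthalpy differ by an amount between zero and its value in a source without flow. This holds for every flow field in the Boltzmann and Tsallis blast wave models, and both limits are optimal. We extend the result to tilted surfaces and to resonance decays, and we give moment identities that are necessary and sufficient for a common flow. At a given temperature, the proton mean alone confines the $\Omega$ mean in central Pb-Pb collisions to about $\pm4\%$. For the published STAR hyperon parametrizations in Au-Au collisions at 200 GeV and Boltzmann statistics, no flow profile lets $\Lambda$ and $\Omega$ decouple together at 90 MeV in central events, at the level of $2.9\sigma$. The same tests do not separate strange from multi-strange baryons at 156 MeV in any centrality interval.

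**Keywords:** kinetic freezeout, strange, multi-strange, mean transverse momentum, transverse flow, Tsallis statistics.

**PACS:** 25.75.Ld, 25.75.Dw, 24.10.Pa

## 1 Introduction

The quark gluon plasma formed at RHIC and the LHC is studied mainly through the hadrons that it leaves behind. Their transverse momentum ($p_T$) spectra are fixed at kinetic freezeout, when elastic scattering ends. Hadrons with small cross-sections may reach this stage early, and single [1], double [2, 3] and mass dependent [4] freezeout scenarios have all been proposed. Waqas, Peng and Liu [5] fitted seven species separately with a Tsallis version [6] of the blast wave model [7]. They found three groups of temperatures $T_0$ and interpreted them as separate freezeouts of non-strange, strange and multi-strange hadrons.

Later analyses disagree with each other. Tsang and Xu [8], extending Ref. [9], describe the three groups with one temperature and one flow, with an entropy index $q$ that falls with mass. Neeraj and Sarkar [10] find that $\Xi$ and $\Omega$ separate from $\pi$, $K$ and $p$ at the LHC, with $\Delta\chi^2\ge51$ for $\Omega$. These works assume a power-law velocity profile, as do fits that include resonance decays [11, 12]. A failed common fit may therefore signal either a second freezeout or a wrong profile. Resonance yields give a temperature without any assumption on the flow [13], but they do not test whether two given species decouple together.

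In the present work the flow is left arbitrary. The growth of slopes with mass is a familiar signature of common flow [7, 14], and we turn it into exact inequalities and identities. To our knowledge the inequalities are new.

Section 2 contains the formalism and the proofs, section 3 the comparison with published measurements, and section 4 the conclusions.

## 2 The method and formalism

The spectrum of species $i$ is given by the Cooper-Frye formula [15],

$$E\frac{dN_i}{d^3p}=C_i\int p\cdot d\Sigma\; f_i(p\cdot u). \tag{1}$$

Here $u$ is the flow four-velocity, and $d\Sigma$ is future directed and timelike or null. The constant $C_i$ absorbs the degeneracy, fugacity and volume. The function $f_i\ge0$ is the same over the whole surface and is otherwise arbitrary. The Tsallis choice is

$$f_i(E)=\left[1+(q_i-1)E/T_0\right]^{-1/(q_i-1)},\qquad 1\le q_i<5/4, \tag{2}$$

where $q_i=1$ means Boltzmann statistics. Ref. [5] uses Eqs. (1) and (2) without the longitudinal integration.

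Species have a *common freezeout* if they share $u$ and $d\Sigma$. The surface is *untilted* if $d\Sigma$ has no transverse components, as for the constant proper time surface of the blast wave model. Spectra are integrated over rapidity, which for a boost invariant source is equivalent to taking them at mid-rapidity. For every species a cell emits in proportion to $u\cdot d\Sigma$. An overline denotes the average over cells with this weight, which may include an average over events.

Let $\langle\cdot\rangle_0$ be the rest frame average with weight $f_i\,d^3p$, and let $v=p/E$. We define

$$h_i=\langle E(1+v^2/3)\rangle_0,\qquad p_i^{\rm th}=\frac\pi4\langle p\rangle_0,\qquad x_i=\frac{\langle p_T\rangle_i}{h_i},\qquad x_i^{\rm th}=\frac{p_i^{\rm th}}{h_i}. \tag{3}$$

Thus $h_i$ is the enthalpy per particle, assumed finite, and $p_i^{\rm th}$ is the mean $p_T$ without flow. For $q=1$ and $z=m/T_0$,

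$$h=m\frac{K_3(z)}{K_2(z)},\qquad p^{\rm th}=\sqrt{\frac{\pi mT_0}{2}}\;\frac{K_{5/2}(z)}{K_2(z)}. \tag{4}$$

Finally, let $S_i(v)$ be the fraction of $h_i$ carried by particles faster than $v$ in the rest frame.

**Lemma.** *For a common freezeout there is a function $\lambda(v)$, the same for all species, such that*

$$x_i=\overline{u_T}+\int_0^1\lambda(v)\,\varphi'(v)\,S_i(v)\,dv,\qquad \varphi(v)=\frac{3\pi v}{4(3+v^2)}. \tag{5}$$

*Without transverse flow or tilt, $\lambda=1$. On an untilted surface $0\le\lambda\le1$. On any surface $\lambda\le6/5$, and $\lambda\ge0$ if the transverse part of $d\Sigma^\mu$ is antiparallel to the transverse flow.*

*Proof.* Fix a cell and a transverse unit vector $\mathbf e$. Put $k=\mathbf p\cdot\mathbf e$, $s=\mathbf u\cdot\mathbf e$, $\gamma=\sqrt{1+s^2}$ and $t=s/\gamma$. The averages of $|k|$ and $|s|$ over the direction of $\mathbf e$ are $2p_T/\pi$ and $2u_T/\pi$. Reversing $\mathbf e$ if necessary, we take $t\ge0$.

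Write the four-vector $e=(0,\mathbf e)$ as $e=-su+\gamma\epsilon$, where $\epsilon$ is a spacelike unit vector orthogonal to $u$. Let $E$ and $v$ refer to the rest frame of the cell, and let $c$ be the cosine of the angle between the momentum and $\epsilon$ in that frame. Then

$$k=\gamma E\,(t+vc).$$

In the same frame $p\cdot d\Sigma=(u\cdot d\Sigma)E(1+\mathbf w\cdot\mathbf v)$ with $|\mathbf w|\le1$. Only the component $w$ of $\mathbf w$ along $\epsilon$ survives the azimuthal integration about $\epsilon$. So $E$ has its rest frame distribution, and $c$ has the conditional density $(1+wvc)/2$ on $[-1,1]$. Contracting $d\Sigma$ with $e$ gives

$$w-t=-\frac{d\boldsymbol\Sigma\cdot\mathbf e}{\gamma\,u\cdot d\Sigma}.$$

Hence $w=t$ on an untilted surface, and $w\ge t$ in the antiparallel case.

The mean of $|k|$ in the cell is $\langle EG\rangle_0$, where

$$G(v,t,w)=\frac\gamma2\int_{-1}^1(1+wvc)\,|t+vc|\,dc=
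\begin{cases}
\gamma\left(t+\dfrac{wv^2}{3}\right), & v\le t,\\[2mm]
\gamma\left[\dfrac{v^2+t^2}{2v}+w\left(\dfrac{tv}{2}-\dfrac{t^3}{6v}\right)\right], & v\ge t.
\end{cases}\tag{6}$$

Put $B=G/(1+v^2/3)$. At $v=0$ it equals $|s|$, so integration by parts gives

$$\frac{\langle EG\rangle_0}{h_i}=|s|+\int_0^1\partial_vB\;S_i\,dv .$$

Differentiation of Eq. (6) gives $\frac\pi2\partial_vB=L\,\varphi'$. With $r=t^2/v^2$ and $C=3-v^2$,

$$L=\frac{\gamma}{C}\times\begin{cases}4v(w-t), & v<t,\\[1mm]
(1-r)\,(C-t^2-t^2v^2)+(w-t)\,t\,(C+r+t^2), & v>t.\end{cases}\tag{7}$$

Averaging over $\mathbf e$ and over cells yields Eq. (5), with $\lambda$ the average of $L$. At $t=0$ we have $L=1$.

For $v>t$ we have $t^2\le r\le1$ and $2(1-t^2)\le C-t^2-t^2v^2\le C$. Therefore $L\ge0$ whenever $w\ge t$. If $w=t$, then $L=0$ for $v<t$, and $L\le\gamma(1-t^2)\le1$ for $v>t$.

For the general upper bound, $L$ increases with $w$, so we set $w=1$. If $v<t$, then $L\le2t\sqrt{1-t}<1$. If $v>t$, the coefficient of $r$ in Eq. (7) is at most $-2(1-t^2)+t(1-t)\le0$. We may therefore replace $r$ by $t^2$, which gives

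$$L\le\frac{\gamma(1-t)}{C}\Big\{(1+2t)C-t^2\big[(1+t)(1+v^2)-2t\big]\Big\}\le(1+2t)\sqrt{\frac{1-t}{1+t}} .$$

The last expression is largest at $t=(\sqrt3-1)/2$, where its square is $6\sqrt3-9<36/25$. ∎

We call $a$ *faster* than $b$ if $S_a\ge S_b$. For Eq. (2) this holds whenever $m_a\le m_b$ and $q_a\ge q_b$. To see it, note that the enthalpy distribution of $g=E/m_i$ is $f_i(m_ig)$ times a species independent function, up to normalization, and

$$-\frac{d}{dg}\ln f_i(m_ig)=\frac{1}{T_0/m_i+(q_i-1)g}.$$

The ratio of the densities of $a$ and $b$ is thus non-decreasing in $g$, which implies $S_a\ge S_b$. This covers a common $q$ and also the decreasing $q(m)$ of Ref. [8].

**Theorem 1.** *Let $a$ and $b$ have a common freezeout on an untilted surface, with $a$ faster than $b$. Then, for every flow field,*

$$0\le x_a-x_b\le x_a^{\rm th}-x_b^{\rm th}. \tag{8}$$

*Equivalently,*

$$p_b^{\rm th}+\frac{h_b}{h_a}\left(\langle p_T\rangle_a-p_a^{\rm th}\right)\le\langle p_T\rangle_b\le\frac{h_b}{h_a}\langle p_T\rangle_a . \tag{9}$$

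*Neither constant in Eq. (8) can be improved. On a tilted surface the right inequality of Eq. (8) holds with its right side multiplied by $6/5$. The left inequality holds in the antiparallel case, that is, when the edge of a radially expanding source decouples before its centre.*

*Proof.* By the Lemma,

$$x_a-x_b=\int_0^1\lambda\varphi'(S_a-S_b)\,dv,\qquad x_a^{\rm th}-x_b^{\rm th}=\int_0^1\varphi'(S_a-S_b)\,dv .$$

Since $\varphi'>0$, all the inequalities follow from the bounds on $\lambda$.

For optimality, give a fraction $\varepsilon$ of the cells $u_T=U/\varepsilon$ and the rest $u_T=0$. Then $1-\varepsilon\le\lambda\le1$, so $x_i\to U+x_i^{\rm th}$ as $\varepsilon\to0$. Every point of the lower edge in Eq. (9) is approached in this way. If instead all cells have $u_T\to\infty$, then $t\to1$ for almost every $\mathbf e$. Hence $\lambda(v)\to0$ for each $v<1$, and $x_a-x_b\to0$. ∎

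When neither species is faster, as may happen for freely chosen $q_i$, the same proof gives on an untilted surface

$$-\int_0^1\varphi'\,(S_b-S_a)_+\,dv\le x_a-x_b\le\int_0^1\varphi'\,(S_a-S_b)_+\,dv,$$

where $(y)_+=\max(y,0)$.

Resonance decays can be included exactly. As in Ref. [16], we treat them before integrating over the surface. Let a fraction $y_j$ of the observed species $a$ come from the primary species $R_j$, which may be $a$ itself. We assume that the decay chain is isotropic in the rest frame of $R_j$, where the daughter has energy $E'$ and speed $v'$. Put

$$h_j=h_{R_j}\langle E'\rangle/m_{R_j},\qquad h_a=\sum_jy_jh_j,$$

and let $p_a^{\rm th}$ be the mean $p_T$ of $a$ after decays in a source without flow.

**Theorem 2.** *Let $b$ and all $R_j$ have a common freezeout on an untilted surface, with the same $T_0$ and $q$, and let $b$ receive no feed-down. Then*

$$-\kappa\le x_a-x_b\le x_a^{\rm th}-x_b^{\rm th}+\kappa,\qquad \kappa=\sum_j\frac{y_jh_j}{h_a}\left(x_b^{\rm th}-x_{R_j}^{\rm th}\right)_+ . \tag{10}$$

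*Only parents heavier than $b$ contribute to $\kappa$.*

*Proof.* We first show that flow makes $|k|$ stochastically larger for a primary particle. Fix its rest frame energy $E$ and momentum $p$. Without flow, $|k|$ has density $1/p$ on $[0,p]$. With flow and $w=t$, the density of $k$ on its support is

$$\omega(k)=\frac{1}{2\gamma p}\left(\frac1{\gamma^2}+\frac{tk}{\gamma E}\right).$$

For $0\le k\le p$, either both of $\pm k$ lie in the support or at most one does. Therefore

$$\omega(k)+\omega(-k)\le\frac{1}{2\gamma p}\max\left(\frac2{\gamma^2},\,\frac1{\gamma^2}+\frac t\gamma\right)\le\frac1p ,$$

which proves the claim.

Now take a parent $R=R_j$ with $\sigma=|k|/m_R$, and put $\tau=\sigma/\sqrt{1+\sigma^2}$. Equation (6) with $w=0$ gives the mean of $|\mathbf p\cdot\mathbf e|$ for its daughter as $\langle E'(\sigma+\Delta)\rangle$, where

$$\Delta=\frac{(v'-\tau)_+^2}{2v'\sqrt{1-\tau^2}} .$$

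The function $\Delta$ is non-negative. It is non-increasing in $\tau$, since its logarithmic derivative $\tau/(1-\tau^2)-2/(v'-\tau)$ is negative for $\tau<v'$. Its mean is thus largest without flow.

Let $x_j$ be the mean $p_T$ of these daughters divided by $h_j$. The term $\sigma$ contributes exactly $x_R$ to $x_j$, so

$$0\le x_j-x_R\le x_j^{\rm th}-x_R^{\rm th}.$$

By Theorem 1, $x_R-x_b$ lies between $0$ and $x_R^{\rm th}-x_b^{\rm th}$, whichever of $R$ and $b$ is heavier. Adding the two statements and averaging with the weights $y_jh_j/h_a$ gives Eq. (10). ∎

For even moments the flow can be eliminated by equalities.

**Theorem 3.** *Consider primary particles from an untilted surface. For each $\ell$ with $\langle p^{2\ell}\rangle_0<\infty$ there is a polynomial $Q_{i\ell}$ of degree $\ell$, determined by $m_i$ and $f_i$ alone, such that $\langle Q_{i\ell}(p_T^2)\rangle_i=\overline{u_T^{2\ell}}$. For $\ell=1$ this reads*

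$$Y_i\equiv1+\frac{3\langle p_T^2\rangle_i}{m_i^2}=\left(1+\frac{2\langle p^2\rangle_0}{m_i^2}\right)\left(1+3\,\overline{u_T^2}\right). \tag{11}$$

*Suppose that two species come from such sources with bounded $u_T$, and that their given $f_a$ and $f_b$ have all moments finite. Then one common freezeout reproduces both $p_T$ spectra if and only if $\langle Q_{a\ell}\rangle_a=\langle Q_{b\ell}\rangle_b$ for all $\ell$.*

*Proof.* In a cell, the mean of $k^{2\ell}$ is the average of $(1+tvc)(sE+\gamma pc)^{2\ell}$ over the rest frame distribution, with $c$ uniform. Odd powers of $c$ drop out. Since $t=s/\gamma$, the remaining terms contain only even powers of $s$ and $\gamma$. The result is a polynomial of degree $\ell$ in $s^2$, with positive leading coefficient $\langle E^{2\ell}(1+vc)^{2\ell+1}\rangle_0$.

Averaging over $\mathbf e$ and over cells gives an invertible triangular system between the $\langle p_T^{2\ell}\rangle_i$ and the $\overline{u_T^{2j}}$, $j\le\ell$. Its inverse defines $Q_{i\ell}$. For $\ell=1$ the mean of $k^2$ is $s^2\langle m^2+2p^2\rangle_0+\langle p^2\rangle_0/3$, which gives Eq. (11).

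Necessity is now immediate. Conversely, equal moments of the bounded variable $u_T^2$ imply equal distributions of $u_T$. The distribution of $k$ in a cell depends on the flow only through $s$, for every $\mathbf e$. The $p_T$ spectrum therefore depends on the source only through the distribution of $u_T$, and either source reproduces both spectra. ∎

For $q=1$ we have $\langle p^2\rangle_0=3T_0h$. A common freezeout then requires

$$\frac{Y_a}{Y_b}=\frac{K_4(m_a/T_0)\,K_2(m_b/T_0)}{K_2(m_a/T_0)\,K_4(m_b/T_0)} . \tag{12}$$

This is a relativistic form of the slope rule of Refs. [7, 14], and we claim no priority for this special case.

## 3 Results and discussion

The theorems give a way to count freezeouts. A group of species can be one freezeout only if its members pass the tests with one $T_0$. Three freezeouts are required, whatever the flow, if no division into two groups passes.

Equal fitted temperatures are not enough to establish a common freezeout. For example, Ref. [5] places $K^0_S$ and $\Lambda$ in one group, but finds flow velocities $0.347\pm0.007$ and $0.224\pm0.010$ for them in 0–5% Au-Au collisions.

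All numbers below are evaluated from closed formulas for $q=1$ and without feed-down. No new fit is made.

Table 1 gives the windows of Eq. (9) for 0–5% Pb-Pb collisions at 2.76 TeV. The only measured input is the ALICE proton mean, $1.333\pm0.033$ GeV/$c$ [17]. Its uncertainty shifts the edges by 0.04–0.05 GeV/$c$.

**Table 1.** Thermal constants and allowed ranges of $\langle p_T\rangle$ for a common freezeout with protons, in GeV.

| $T_0$ (MeV) | Particle | $h$ | $p^{\rm th}$ | Allowed $\langle p_T\rangle$ |
|---|---|---|---|---|
| 100 | $p$ | 1.206 | 0.430 | input |
| | $\Lambda$ | 1.381 | 0.461 | 1.49–1.53 |
| | $\Xi$ | 1.585 | 0.494 | 1.68–1.75 |
| | $\Omega$ | 1.933 | 0.547 | 1.99–2.14 |
| 156 | $p$ | 1.370 | 0.569 | input |
| | $\Lambda$ | 1.541 | 0.605 | 1.46–1.50 |
| | $\Xi$ | 1.742 | 0.645 | 1.62–1.70 |
| | $\Omega$ | 2.087 | 0.707 | 1.87–2.03 |

Complete freedom in the flow leaves only about $\pm2\%$ for $\Xi$ and $\pm4\%$ for $\Omega$. Allowing every tilt lowers the $\Omega$ edge at 156 MeV only from 1.87 to 1.84 GeV/$c$. A measured mean significantly below these edges would make the separation found in Ref. [10] independent of the profile at the corresponding temperature.

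We next test the split between strange and multi-strange baryons, which is what distinguishes the triple scenario from a double one. STAR describes its hyperon spectra in Au-Au collisions at 200 GeV by $dN/(p_T\,dp_T)\propto m_Te^{-m_T/T_B}$ and tabulates the slopes $T_B$ [18, 19]. With $\zeta=m/T_B$, this form gives

$$\langle p_T\rangle=m\,e^{\zeta}\,\frac{K_1(\zeta)+3K_2(\zeta)/\zeta}{1+2/\zeta+2/\zeta^2},\qquad
Y=\frac{\zeta^4+8\zeta^3+32\zeta^2+72\zeta+72}{\zeta^2(\zeta^2+2\zeta+2)} . \tag{13}$$

Table 2 compares the resulting ratios with Eq. (12). Statistical and systematic errors are added in quadrature and are treated as independent between species.

**Table 2.** STAR slopes in MeV [18], the ratios obtained from Eq. (13), and the values required by a common freezeout.

| Centrality | $T_B(\Lambda)$ | $T_B(\Xi^-)$ | $T_B(\Omega+\bar\Omega)$ | $Y_\Lambda/Y_\Xi$ | $Y_\Lambda/Y_\Omega$ |
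|---|---|---|---|---|---|
| 0–5% | $309\pm8$ | $335\pm8$ | $353\pm13$ | $1.11\pm0.05$ | $1.37\pm0.07$ |
| 10–20% | $308\pm8$ | $331\pm9$ | – | $1.13\pm0.05$ | – |
| 20–40% | $303\pm8$ | $326\pm7$ | $348\pm19$ | $1.12\pm0.05$ | $1.35\pm0.09$ |
| 40–60% | $297\pm10$ | $325\pm8$ | $336\pm21$ | $1.10\pm0.06$ | $1.37\pm0.11$ |
| 60–80% | $287\pm10$ | $320\pm15$ | – | $1.07\pm0.08$ | – |
| Eq. (12), 90 MeV | | | | 1.07 | 1.16 |
| Eq. (12), 130 MeV | | | | 1.10 | 1.23 |
| Eq. (12), 156 MeV | | | | 1.12 | 1.27 |

In central events the $\pi$, $K$ and $p$ spectra give $T_0\approx90$ MeV [20]. At that temperature $Y_\Lambda/Y_\Omega$ exceeds the required value by $2.9\sigma$, and no flow field on an untilted surface can remove the excess. If the bulk does decouple near 90 MeV, this is evidence for a second freezeout that uses no profile for the hyperons.

The ratios give no evidence for a third freezeout. At 156 MeV, $Y_\Lambda/Y_\Xi$ agrees with a common freezeout within $0.6\sigma$ in all five intervals. The ratio $Y_\Lambda/Y_\Omega$ agrees within $1.4\sigma$ in all three intervals where it is available.

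The first moments lead to the same conclusion. In 0–5% events Eq. (13) gives $\langle p_T\rangle_\Lambda=1.04\pm0.02$ GeV/$c$. At 156 MeV, Eq. (9) then requires 1.13–1.17 GeV/$c$ for $\Xi$ and 1.29–1.40 GeV/$c$ for $\Omega$, with an uncertainty of about 0.03 GeV/$c$ on the edges. The values from Eq. (13) are $1.15\pm0.02$ and $1.26\pm0.04$ GeV/$c$, both compatible with these ranges.

The numerical comparison is less general than the theorems. It relies on STAR's functional form, since only 60–70% of the yields are measured, and its errors omit the choice of that form. It also uses a higher energy than the Au-Au data of Ref. [5], whose spectra we have not reanalyzed. Passing the tests does not prove a common freezeout, so a third freezeout is unsupported here but not excluded. The theorems themselves assume Eq. (1), and do not cover viscous anisotropies or a temperature that varies over the surface.

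## 4 Conclusions

Our results are the following.

a) Two species that decouple together, with $a$ faster than $b$, obey $0\le x_a-x_b\le x_a^{\rm th}-x_b^{\rm th}$ on an untilted surface. This holds for every flow field and for Boltzmann or Tsallis statistics, and both constants are optimal.

b) The upper limit holds within a factor $6/5$ on every spacelike freezeout surface. On untilted surfaces, resonance decays are included by Eq. (10).

c) The even moments of the spectra give identities that are necessary for a common flow. For bounded flow and local distributions with finite moments, they are also sufficient.

d) At a given temperature and $q=1$, the measured proton mean fixes the $\Lambda$, $\Xi$ and $\Omega$ means in central Pb-Pb collisions to about $\pm4\%$ or better, if these species decouple with the protons.

e) For $q=1$, the STAR hyperon parametrizations disfavour a single freezeout at 90 MeV in central events by $2.9\sigma$, whatever the flow profile. Their first two moments give no evidence for separate strange and multi-strange freezeouts.

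**Data availability**

All experimental inputs are taken from the cited publications.

## References

[1] W. Broniowski and W. Florkowski, Phys. Rev. Lett. 87, 272302 (2001).

[2] H. van Hecke, H. Sorge and N. Xu, Phys. Rev. Lett. 81, 5764 (1998).

[3] S. Chatterjee, B. Mohanty and R. Singh, arXiv:1411.1718.

[4] H.-L. Lao et al., arXiv:1601.00045.

[5] M. Waqas, G. X. Peng and F.-H. Liu, arXiv:2101.07971.

[6] Z. Tang et al., Phys. Rev. C 79, 051901 (2009).

[7] E. Schnedermann, J. Sollfrank and U. Heinz, Phys. Rev. C 48, 2462 (1993).

[8] C. Y. Tsang and Z. Xu, arXiv:2606.24777.

[9] J. Chen, J. Deng, Z. Tang, Z. Xu and L. Yi, Phys. Rev. C 104, 034901 (2021).

[10] Neeraj and A. Sarkar, arXiv:2606.31175.

[11] I. Melo and B. Tomášik, J. Phys. G 43, 015102 (2016).

[12] A. Mazeliauskas and V. Vislavicius, Phys. Rev. C 101, 014910 (2020).

[13] A. Motornenko, V. Vovchenko, C. Greiner and H. Stoecker, Phys. Rev. C 102, 024909 (2020).

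[14] I. G. Bearden et al. (NA44), Phys. Rev. Lett. 78, 2080 (1997).

[15] F. Cooper and G. Frye, Phys. Rev. D 10, 186 (1974).

[16] A. Mazeliauskas, S. Floerchinger, E. Grossi and D. Teaney, Eur. Phys. J. C 79, 284 (2019).

[17] B. Abelev et al. (ALICE), Phys. Rev. C 88, 044910 (2013).

[18] J. Adams et al. (STAR), Phys. Rev. Lett. 98, 062301 (2007), Table I.

[19] M. M. Aggarwal et al. (STAR), Phys. Rev. C 83, 024901 (2011), Eq. (2).

[20] B. I. Abelev et al. (STAR), Phys. Rev. C 79, 034909 (2009).
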